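\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Convergence for fractional parabolic equations]{Convergence to a ground state for fractional parabolic equations with Lipschitz nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded positive solutions of $u_t+\fl u=f(u)$ in a ball, and uniformly decaying ones in $\R^N$, are known to become radially symmetric. We study whether they converge. For all $N\ge1$, all $0<s<1$ and every Lipschitz $f$ with the usual behavior at $0$, we prove that the maximum of the solution has a limit. If $f$ is analytic near this one value, the solution converges to a single steady state. No uniqueness, nondegeneracy, convexity or finite energy is assumed.

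The main tool is a \L ojasiewicz--Simon inequality for nonanalytic nonlinearities. It rests on the fact that the stationary problem is analytic in the positions of the level sets, however rough $f$ is. For the classical heat equation in any smooth bounded domain, the same idea shows that Simon's convergence theorem needs analyticity only at the critical values of one limit profile.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffusion tends to erase the asymmetry of positive initial data. For the classical heat operator this was proved by Hess and Pol\'a\v cik \cite{HeP} in bounded domains and by Pol\'a\v cik \cite{P} in the whole space. For the fractional Laplacian it was proved by Jarohs and Weth \cite{JW1} in bounded domains, and by Chen, Wang, Niu and Hu \cite{CWNH} in a ball and in $\R^N$. These theorems describe the shape of each limit profile. They leave open whether there is only one.

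For the local equation $u_t=\Delta u+f(u)$, symmetry was the first step toward that conclusion. Convergence to a single steady state is due to Haraux and Pol\'a\v cik \cite{HaP} in a ball. In $\R^N$ it is due to Busca, Jendoubi and Pol\'a\v cik \cite{BJP}, after the special cases in \cite{CDE,FP}; see \cite{FoP} for time-dependent perturbations. The proofs for general $f$ use that radial steady states solve an ODE, so that the radial kernel of the linearization has dimension at most one. The other standard route is the inequality of \L ojasiewicz and Simon \cite{S}, which asks for $f$ to be analytic on the range of the solution. Some structure is necessary, since smooth nonlinearities $f(x,u)$ admit bounded nonconvergent solutions \cite{PS}.

For the fractional Laplacian there is no ODE. Frank, Lenzmann and Silvestre \cite{FLS} proved that radial eigenvalues are simple when the potential is radially monotone; see \cite{Int} for recent work in balls. At a ground state this monotonicity amounts to convexity of $f$. Fractional \L ojasiewicz--Simon inequalities for analytic nonlinearities were obtained by Akagi, Schimperna and Segatti \cite{ASS}. We know of no published convergence result that covers general Lipschitz nonlinearities.

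In this paper we develop a third approach, based on the independence of $f$ from $x$. Let $N\ge1$, $0<s<1$, and let $\Omega$ be $B_1(0)$ or $\R^N$. We consider
\begin{equation}\label{main}
u_t+\fl u=f(u)+p(t,u)\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ outside }\Omega,
\end{equation}
under the following assumptions.
\begin{enumerate}
\item[$(F)$] $f$ is locally Lipschitz on $[0,\infty)$. If $\Omega=B_1(0)$, then $f(0)\ge0$. If $\Omega=\R^N$, then $f(0)=0$, $f$ is $C^1$ near $0$, and $f'(0)<0$.
\item[$(P)$] $p$ is continuous, and there is $\delta>0$ such that for every $M$
$$|p(t,0)|+\operatorname{Lip}_{[0,M]}p(t,\cdot)\le C_M(1+t)^{-1-\delta}.$$
If $\Omega=\R^N$, then $p(t,0)=0$.
\end{enumerate}
Condition $(F)$ is the hypothesis of \cite{CWNH} in the autonomous case, and $p=0$ is the main case of interest. Solutions are continuous functions satisfying Duhamel's formula. We write $\omega(u)$ for the set of uniform limits of $u(\cdot,t_k)$ with $t_k\to\infty$. A \emph{ground state} is a positive solution $\phi\in H^s(\R^N)\cap L^\infty$ of $\fl\phi=f(\phi)$ in $\Omega$ that vanishes outside $\Omega$. Its \emph{height} is $\max\phi$. ``Analytic at $a$'' means real analytic in some neighborhood of $a$.

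\subsection{Main results on convergence}

In Section 3 we treat the ball.

\begin{mthm}\label{T1}
Let $\Omega=B_1(0)$, assume $(F)$ and $(P)$, and let $u\ge0$ be a bounded solution of \eqref{main}.
\begin{enumerate}
\item[(i)] The limit $a_\infty=\lim_{t\to\infty}\max_xu(x,t)$ exists. If $a_\infty>0$, then $f(a_\infty)>0$ and $\omega(u)$ consists of ground states of height $a_\infty$.
\item[(ii)] If $a_\infty>0$ and $f$ is analytic at $a_\infty$, then $u(\cdot,t)$ converges uniformly to a single ground state.
\end{enumerate}
\end{mthm}

In Section 4 we treat the whole space, with the same decay hypothesis as in \cite{CWNH}.

\begin{mthm}\label{T2}
Let $\Omega=\R^N$, assume $(F)$ and $(P)$, and let $u\ge0$ be a bounded solution of \eqref{main} such that
\begin{equation}\label{decay}
u(x,t)\to0\ \text{ as }|x|\to\infty,\ \text{ uniformly for large }t.
\end{equation}
Then conclusions {\rm(i)} and {\rm(ii)} of Theorem \ref{T1} hold.
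\end{mthm}

In particular, \emph{every such solution converges if $f$ is analytic at the points where it is positive}. For compactly supported data, \eqref{decay} can be replaced by an alternative. Put $F(r)=\int_0^rf$.

\begin{mthm}\label{T3}
Let $\Omega=\R^N$ and $p=0$, assume $(F)$, and let $u\ge0$ be a bounded solution with continuous, compactly supported initial datum. Suppose that $F\ne0$ at every zero of $f$ in $(0,\sup u]$. Then either \eqref{decay} holds, or $f$ has a zero $r_*$ with $F(r_*)>0$ such that $\liminf_{t\to\infty}u\ge r_*$ locally uniformly.
\end{mthm}

For example, let $f$ satisfy $(F)$ and be bistable on $[0,1]$, with $F(1)>0$, and analytic where it is positive. Then every solution with compactly supported datum $0\le u_0\le1$ tends to $0$, to a single ground state, or locally uniformly to $1$. For $f(u)=u^q-u$ with any $q>1$, every bounded nonnegative solution with compactly supported datum tends to $0$ or to a single ground state.

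The method also gives a result for the Laplacian, without symmetry or positivity.

\begin{mthm}\label{T4}
Let $u$ be a bounded solution of $u_t=\Delta u+f(u)$ with zero boundary values in a smooth bounded domain $\mathcal O$, where $f$ is locally Lipschitz on $\R$. Suppose that, for some $\phi\in\omega(u)$, $f$ is analytic at $\phi(x)$ whenever $x\in\overline{\mathcal O}$ and $\nabla\phi(x)=0$. Then $u(\cdot,t)\to\phi$ uniformly.
\end{mthm}

\begin{remark}
One case remains open. If $f$ is not analytic at $a_\infty$, we do not exclude that $\omega(u)$ is a continuum of ground states, all of the same height.

Condition $(P)$ cannot be weakened to $\delta=0$. If $(\lambda_1,\varphi_1)$ is the principal Dirichlet eigenpair of the ball, then $e^{\sin\log(1+t)}\varphi_1$ solves \eqref{main} with $f=\lambda_1u$ and $p=(1+t)^{-1}u\cos\log(1+t)$.
\end{remark}

\subsection{Ideas and key ingredients in the proofs}

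Set $m=0$ in the ball and $m=-f'(0)$ in $\R^N$, and let $H(r)=f(r)+mr$. If $0\le u\le M$, we may alter $f$ outside $[0,M+1]$. We therefore assume that $H$ is constant on $(-\infty,0]$ and on $[M+1,\infty)$. Let
$$X=\{v\in H^s(\R^N)\mid v=0\text{ outside }\Omega\},\qquad\|v\|^2=\|(-\Delta)^{s/2}v\|_2^2+m\|v\|_2^2,$$
with dual norm $\|\cdot\|_*$, and define
$$E(v)=\frac12\|v\|^2-\int_\Omega\int_0^{v(x)}H(r)\,dr\,dx .$$
The nonzero critical points of $E$ are the ground states. We call a ground state $\phi$ \emph{regular} if there are $\gamma\in(0,\frac12]$ and $C$ such that
\begin{equation}\label{LS}
|E(v)-E(\phi)|^{1-\gamma}\le C\|E'(v)\|_*\quad\text{for all $v$ near $\phi$ in }X.
\end{equation}

\begin{mthm}[\L ojasiewicz--Simon inequality for Lipschitz nonlinearities]\label{T5}
Assume $(F)$.
\begin{enumerate}
\item[(i)] A ground state is regular if $f$ is analytic at its height.
\item[(ii)] For each $E_0\in\R$, the heights of the nonregular ground states of energy $E_0$ form a meager subset of $\R$.
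\end{enumerate}
\end{mthm}

The reason is as follows. Deform $\phi$ by moving its level spheres. In the coordinates carried by the deformation, the term $f(u)$ does not change at all, while the Green function changes analytically. These deformations reach all nearby decreasing profiles of the same height. So the problem is analytic in every direction but one, and a Baire category argument deals with the remaining direction.

The change of variables is a partial hodograph transform \cite{KN}. Danielski and Shnirelman \cite{DS} and Danielski \cite{D} used level lines in this way to put an analytic structure on stationary planar Euler flows. Here the transform is applied to a nonlocal equation at possibly degenerate solutions, and it yields a gradient inequality.

If the maximum of a solution oscillated, the heights in $\omega(u)$ would fill an interval. By Theorem \ref{T5}, some element of $\omega(u)$ would be regular, and one regular element forces convergence. This is the content of the second principle. Below, $C_0$ is the space of continuous functions vanishing at infinity.

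\begin{mthm}[Convergence principle]\label{T6}
Assume $(F)$. Let $v\in H^1_{loc}([T,\infty);L^2(\Omega))$ have precompact range in $X\cap C_0$, and suppose that
$$v_t+E'(v)=e(t),\qquad\|e(t)\|_2\le Ct^{-1-\delta}.$$
Then conclusions {\rm(i)} and {\rm(ii)} of Theorem \ref{T1} hold for $v$.
\end{mthm}

\section{Proofs of key principles}

Let $\ell$ be the Lipschitz constant of $H$, and fix a Borel representative of $H'$ with $|H'|\le\ell$. If $\Omega=\R^N$, then $H'(r)\to0$ as $r\to0$. Let $G$ be the inverse of $\fl+m$ with zero exterior data. Ground states solve $\phi=G[H(\phi)]$. The operator $G$ is dominated by convolution with a kernel in $L^1\cap L^q$ for some $q>1$. By the Sobolev inequality there is $\kappa>0$ with
\begin{equation}\label{sob}
\int_Aw^2\le C|A|^\kappa\|w\|^2\quad\text{for $w\in X$ and measurable }A.
\end{equation}

Ground states lie in $C_0$, and in $C^{1,\beta}_{loc}(\Omega)$ for all $\beta<\min\{1,2s\}$; see \cite{RS}. They are radial and nonincreasing about some point, which is the origin in the case of the ball, by \cite[Theorem 1.1]{JW2} and \cite[Theorem 5]{CL}. The $C^{1,1}$ hypothesis in \cite{CL} serves to evaluate $\fl\phi$ pointwise, and the above regularity is enough for that.

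We also use Bochner's relation \cite[Chapter IV]{SW}. If $\mathcal T_n$ denotes the Fourier multiplier on $\R^n$ with a fixed radial symbol, then for radial $w$
\begin{equation}\label{boch}
\mathcal T_N(x_1w)=x_1\,\mathcal T_{N+2}w .
\end{equation}

\subsection{The profile equation}

As radial variable we take
$$z(x)=(1-|x|^2)_+^s\ \text{ in }B_1(0),\qquad z(x)=(1+|x|^2)^{-\frac{N+2s}2}\ \text{ in }\R^N.$$
Let $\mathcal B$ be the set of complex Lipschitz functions $Z$ on $[0,1]$ with $Z(0)=0$, $Z(1)=1$ and $\|Z'-1\|_\infty\le\ep_0$. It is compact in the uniform topology. The next lemma is proved in the Appendix.

\begin{lemma}\label{ker}
We have $G[H(0)]=c_0z$ for a constant $c_0\ge0$, and there is a kernel $k\ge0$ with
$$G[\mathbf 1_{\{z>\zeta\}}](x)=\int_0^{z(x)}k(\theta,\zeta)\,d\theta,\qquad0<\zeta<1 .$$
It has the following properties.
\begin{enumerate}
\item[(a)] The integrals $\int_0^1k\,d\theta$ and $\int_0^1k\,d\zeta$ are bounded. For each $\eta>0$ we have $k\le C_\eta|\theta-\zeta|^{s-1}$ when $\zeta>\eta$. In the ball, $\eta=0$ is allowed.
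\item[(b)] For small $\ep_0$, the function $k(Z(\theta),Z(\zeta))$ extends from real $Z$ to a function $k_Z(\theta,\zeta)$, defined for $Z\in\mathcal B$ and $\theta\in[0,1]\setminus\{\zeta\}$. It is holomorphic in $Z$, continuous in $(Z,\theta)$ for the uniform topology, and $|k_Z|\le Ck$.
\item[(c)] The volume $|\{z>Z(\zeta)\}|$ extends to a function $V_Z(\zeta)$ that is holomorphic in $Z$ and dominated by an integrable function of $\zeta$.
\end{enumerate}
\end{lemma}

In the ball let $Y=L^\infty(0,1)$. In $\R^N$ let $Y$ be the closed subspace of functions that tend to $0$ as $\zeta\to0$. Define
$$S(Z,b)(\theta)=\int_0^1k_Z(\theta,\zeta)b(\zeta)\,d\zeta,\qquad Z\in\mathcal B,\ b\in Y.$$

\begin{lemma}\label{comp}
For each $b_0\in Y$, the set $\{S(Z,b)\mid Z\in\mathcal B,\ |b|\le|b_0|\}$ is precompact in $C[0,1]$. The map $S$ is holomorphic in $(Z,b)$ for $Z\in\mathcal B\cap C^1$ near the identity, with values in $C[0,1]$.
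\end{lemma}

\begin{proof}
By (a) and (b), the functions $k_Z(\theta,\cdot)b_0$ are uniformly integrable. Indeed, their integrals over $(0,\eta)$ are at most $C\sup_{(0,\eta)}|b_0|$, and they are bounded in $L^q(\eta,1)$ for some $q>1$. By Vitali's theorem, $(Z,\theta)\mapsto k_Z(\theta,\cdot)b_0$ is continuous from the compact set $\mathcal B\times[0,1]$ into $L^1$. The first claim follows from the Arzel\`a--Ascoli theorem. The second holds because $S$ is locally bounded and each $S(\cdot,\cdot)(\theta)$ is holomorphic.
\end{proof}

Let $\Theta$ be absolutely continuous on $[0,1]$ with $\Theta(0)=0$. In $\Omega$ we have
$$H(\Theta(z))=H(0)+\int_0^1(H\circ\Theta)'(\zeta)\mathbf 1_{\{z>\zeta\}}\,d\zeta .$$
Hence $\phi=\Theta(z)$ solves $\phi=G[H(\phi)]$ if and only if
\begin{equation}\label{prof}
\Theta'(\theta)=c_0+\int_0^1k(\theta,\zeta)\,(H\circ\Theta)'(\zeta)\,d\zeta\quad\text{a.e.}
\end{equation}

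\begin{lemma}\label{reg}
Every ground state centered at the origin has the form $\phi=\Theta(z)$ with $\Theta\in C^1[0,1]$ and $\Theta'>0$ on $[0,1]$.
\end{lemma}

\begin{proof}
The profile $\Theta$ is monotone, continuous, and $C^1$ on $(0,1)$. So it is absolutely continuous and \eqref{prof} holds. Splitting the integral at $\zeta=\eta$, write \eqref{prof} as $\Theta'=c_0+T_1\Theta'+T_2\Theta'$. In the ball take $\eta=0$, so that $T_1=0$. In $\R^N$ take $\eta$ so small that $T_1$ has norm at most $\frac12$ on every $L^q$. This is possible by Schur's test, since $H'(\Theta(\zeta))\to0$. The operator $T_2$ maps $L^q$ to $L^{\tilde q}$ when $0\le1/q-1/\tilde q<s$. Finitely many iterations give
\begin{equation}\label{bound}
\|\Theta'\|_\infty\le C(\ell,\eta)\,(c_0+\Theta(1)).
\end{equation}
By Lemma \ref{comp}, $\Theta'$ is continuous.

Now regard $w=-\phi'(r)/r=-\Theta'(z)z'(r)/r$ as a radial function in dimension $N+2$. It is nonnegative, nontrivial and integrable, and it is continuous in the corresponding domain. The function $x_1w=-\partial_1\phi$ solves the linearized equation in $\Omega$. By \eqref{boch}, $\fl w=f'(\phi)w$ holds in dimension $N+2$ in the sense of distributions. The strong maximum principle gives $w>0$, also at the origin. Thus $\Theta'>0$ on $(0,1]$.

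Finally, $(\fl+\lambda)\phi\ge\phi$ in $\Omega$ for large $\lambda$. This gives $\phi\ge cz$ with $c>0$: in the ball by Hopf's lemma \cite{GS}, and in $\R^N$ by the lower bound on the resolvent kernel recalled in the Appendix. Hence $\Theta'(0)>0$.
\end{proof}

\subsection{Reduction to finite dimensions}

Fix a ground state $\phi$ centered at the origin, and put $Q(w)=\|w\|^2-\int_\Omega H'(\phi)w^2$. Let $X_0=\{0\}$ in the ball and $X_0=\operatorname{span}\{\partial_i\phi\}$ in $\R^N$. In the second case $\partial_i\phi=G[H'(\phi)\partial_i\phi]\in X$. Let $X_1$ be the orthogonal complement in $X$ of $X_0$ and the radial functions. The next lemma is a form of the known nonradial nondegeneracy of ground states; compare \cite{FLS,FW}.

\begin{lemma}\label{nonrad}
$Q$ is coercive on $X_1$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{x_1>0\}$, and let $\bar x$ be the reflection of $x$ in $\partial\Sigma$. For $w$ odd in $x_1$,
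$$\|(-\Delta)^{s/2}w\|_2^2=\iint_{\Sigma\times\Sigma}j(x,x')\,(w(x)-w(x'))^2+\int_\Sigma j_0w^2,$$
where $j=C_{N,s}(|x-x'|^{-N-2s}-|x-\bar x'|^{-N-2s})>0$ and $j_0\ge0$. The function $y=-\partial_1\phi\in H^s_{loc}(\Omega)\cap L^1$ is an odd solution of the linearized equation, positive in $\Sigma\cap\Omega$. For odd $w\in C_c^\infty(\Omega)$, test this equation with the odd extension of $w^2/y_\ep$, where $y_\ep=y+\ep$. With primes denoting values at $x'$, Picone's identity reads
$$(w-w')^2-(y-y')\Big(\frac{w^2}{y_\ep}-\frac{w'^2}{y'_\ep}\Big)=y_\ep y'_\ep\Big(\frac w{y_\ep}-\frac{w'}{y'_\ep}\Big)^2 .$$
Letting $\ep\to0$ and using Fatou's lemma, we obtain
$$Q(w)\ge\iint_{(\Sigma\cap\Omega)^2}j\,yy'\Big(\frac wy-\frac{w'}{y'}\Big)^2 .$$
By density and Fatou's lemma this holds for every odd $w\in X$. So an odd $w$ with $Q(w)\le0$ is a multiple of $\partial_1\phi$. The same is true in every direction.

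Write $Q(w)=\langle w-Tw,w\rangle$ with $Tw=G[H'(\phi)w]$. The operator $T$ is compact and self-adjoint, commutes with reflections, and preserves $X_1$. If the lemma fails, $T$ has an eigenfunction in $X_1$ with eigenvalue at least $1$. It is not radial, so its odd part $w\in X_1$ with respect to some hyperplane through the origin is a nonzero eigenfunction with $Q(w)\le0$. Hence $w$ is a multiple of a directional derivative of $\phi$. In $\R^N$ this contradicts $w\perp X_0$. In the ball, $w$ is bounded by bootstrapping, whereas the derivatives of $\phi$ are unbounded because $\Theta'(0)>0$.
\end{proof}

We need a reduction in which the perturbed equations are still independent of $x$.

\begin{lemma}\label{red}
There are $g=(g_1,\dots,g_d)$ with $g_i\in C_c^\infty((0,\phi(0)))$, and an open ball $D\subset\R^d$ centered at $\xi_0=P(\phi)$, where
$$P(v)=\int_\Omega\int_0^{v(x)}g(r)\,dr\,dx,$$
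with the following properties.
\begin{enumerate}
\item[(a)] For $\xi\in D$, the functional $J_\xi=E+\frac12|P-\xi|^2$ has exactly one radial critical point $u_\xi$ in a fixed open neighborhood $\mathcal U$ of $\phi$. It solves
$$u_\xi=G[H_\mu(u_\xi)],\qquad H_\mu=H+\mu\cdot g,\qquad\mu=\mu(\xi)=\xi-P(u_\xi).$$
The function $\Gamma(\xi)=J_\xi(u_\xi)$ is $C^1$, and $\nabla\Gamma=\mu$.
\item[(b)] $u_\xi=\Theta_\xi(z)$ with $\Theta_\xi'>0$, and $\xi\mapsto\Theta_\xi$ is continuous into $C^1[0,1]$. The height $a(\xi)=\Theta_\xi(1)$ lies above the support of $g$.
\item[(c)] For all $v\in X$ near $\phi$, radial or not, and $\xi=P(v)$,
\begin{equation}\label{cmp}
|\nabla\Gamma(\xi)|\le C\|E'(v)\|_*,\qquad|E(v)-\Gamma(\xi)|\le C\|E'(v)\|_*^2 .
\end{equation}
If $E'(v)=0$, then $v$ is a translate of $u_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the ball let $R=1$. In $\R^N$ choose $r_0>0$ and $R$ such that $|H'|\le m/4$ on $(-\infty,2r_0]$ and $\phi\le r_0$ outside $B_R$. Since $\phi$ is strictly decreasing, the functions $g(\phi)$ with $g\in C_c^\infty((0,\phi(0)))$ are dense in the radial part of $L^2(\Omega)$. The embedding $X\to L^2(B_R)$ is compact. Hence we can choose finitely many $g_i$ such that
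\begin{equation}\label{ehr}
\ell\int_{B_R}w^2\le\frac18\|w\|^2+\Big|\int g(\phi)w\Big|^2\quad\text{for radial }w\in X.
\end{equation}
Let $v_1,v_2$ be radial with $\|v_i-\phi\|\le\rho$, and put $w=v_1-v_2$. In $\R^N$, the set where some $|v_i-\phi|$ exceeds $r_0$ has measure $O(\rho^2)$. Using \eqref{sob}, in both cases we get
$$\int(H(v_1)-H(v_2))w\le\ell\int_{B_R}w^2+\Big(\frac14+C\rho^{2\kappa}\Big)\|w\|^2 .$$
The penalty term contributes $|\int g(\phi)w|^2+O(\rho+|\xi-\xi_0|)\|w\|^2$ to $\langle J_\xi'(v_1)-J_\xi'(v_2),w\rangle$. By \eqref{ehr}, this pairing is at least $\frac14\|w\|^2$ when $\rho$ and $|\xi-\xi_0|$ are small.

So $J_\xi$ is uniformly convex on the closed radial ball of radius $\rho$. Its minimizer $u_\xi$ there is Lipschitz in $\xi$, and $u_{\xi_0}=\phi$. For small $D$ the minimizer is interior, and by rotation invariance it is critical in all of $X$. The identity $\nabla\Gamma=\mu$ follows by using $u_\xi$ and $u_{\xi'}$ as competitors for each other.

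(b) The nonlinearity $f+\mu\cdot g$ satisfies $(F)$, so Lemma \ref{reg} applies to $u_\xi$. The functions $H_\mu(u_\xi)$ are uniformly bounded and depend continuously on $\xi$ in $L^2$. Hence $u_\xi$ is continuous in $\xi$ in the uniform norm. Since $H_\mu=H$ near $0$, the bound \eqref{bound} is uniform for $\xi$ in a small $D$, and $|(H_\mu\circ\Theta_\xi)'|\le b_0$ for a fixed $b_0\in Y$. By Lemma \ref{comp} the family $\Theta_\xi$ is precompact in $C^1$. This proves (b), after shrinking $D$.

(c) In $\R^N$, replace $v$ by its translate closest to $\phi$. This does not change $E(v)$, $P(v)$ or $\|E'(v)\|_*$, and it makes $v\perp X_0$. Thus in both cases $w=v-u_\xi\perp X_0$. Write $H(v)-H(u_\xi)=cw$, with $c=H'(u_\xi)$ where $w=0$.

We claim that $c\to H'(\phi)$ in measure on $\Omega$ as $v\to\phi$. Near infinity this follows from the continuity of $H'$ at $0$. On a compact set $A\subset\Omega\setminus\{0\}$, part (b) gives $|A\cap u_\xi^{-1}(I)|\le C|I|$ for all Borel sets $I$, uniformly in $\xi$. By the theorems of Egorov and Lusin, there is a compact set of values, with complement of arbitrarily small measure in the relevant range, on which $H'$ is continuous and the difference quotients of $H$ converge uniformly. The claim follows.

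By the claim, \eqref{sob}, \eqref{ehr} and Lemma \ref{nonrad},
$$\langle J_\xi'(v)-J'_\xi(u_\xi),w\rangle=Q(w)+\Big|\int g(\phi)w\Big|^2+o(1)\|w\|^2\ge c_1\|w\|^2$$
with $c_1>0$. Since $\xi=P(v)$, we have $J_\xi(v)=E(v)$ and $J_\xi'(v)=E'(v)$. Hence $\|w\|\le C\|E'(v)\|_*$. Finally, $|\mu|=|P(v)-P(u_\xi)|\le C\|w\|$ and $|J_\xi(v)-J_\xi(u_\xi)|\le C\|w\|^2$.
\end{proof}

\subsection{Analyticity at fixed height}

The next lemma is the central step.

\begin{lemma}\label{an}
Let $\xi_1\in D$ and $L=\{\xi\in D\mid a(\xi)=a(\xi_1)\}$. If $f$ is analytic at $a(\xi_1)$, one may take $L=D$ instead. There are a real analytic subset $\mathcal N\ni0$ of a finite-dimensional open ball, and analytic maps $\Xi,\widehat\Gamma$ on that ball, such that:
\begin{enumerate}
\item[(a)] $\Xi$ maps $\mathcal N$ injectively into $L$, with $\Xi(0)=\xi_1$, and it maps each neighborhood of $0$ in $\mathcal N$ onto a neighborhood of $\xi_1$ in $L$;
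\item[(b)] $\Gamma\circ\Xi=\widehat\Gamma$ on $\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Psi_\alpha=\Theta_{\xi_1}+\alpha\chi$. In the first case we keep $\alpha=0$. In the second case $\alpha$ is a small parameter, and $\chi$ is smooth with $\chi(1)=1$. We take its support so close to $1$ that, near $\Theta_{\xi_1}(\operatorname{supp}\chi)$, $H$ is analytic and $g$ vanishes. In both cases the map
$$(\mu,\alpha)\mapsto(H_\mu\circ\Psi_\alpha)'\in Y$$
is analytic. In the first case it is simply affine in $\mu$.

\emph{Step 1.} We look for profiles $\Theta=\Psi_\alpha\circ Z^{-1}$, where $Z\in C^1[0,1]$ is near the identity and fixes $0$ and $1$. After a change of variables, equation \eqref{prof} for $H_\mu$ becomes
$$\mathcal F(Z,\mu,\alpha):=\frac{\Psi_\alpha'}{Z'}-c_0-S\big(Z,(H_\mu\circ\Psi_\alpha)'\big)=0 .$$
The unknown $Z$ does not appear inside $H$. By Lemma \ref{comp}, $\mathcal F$ is analytic with values in $C[0,1]$.

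At the base point $(\mathrm{id},\mu(\xi_1),0)$, the $Z$-derivative of the first term is $W\mapsto-\Psi_0'W'$. Since $\Psi_0'>0$, this is Fredholm from $\{W\in C^1\mid W(0)=W(1)=0\}$ to $C[0,1]$. The $Z$-derivative of $S$ is compact, by Lemma \ref{comp} and Cauchy's integral formula. So $D\mathcal F$ is Fredholm. By the analytic Lyapunov--Schmidt reduction, the real zeros of $\mathcal F$ near the base point form an analytic subset $\mathcal N$ of a finite-dimensional analytic manifold. We identify this manifold with a ball centered at $0$.

\emph{Step 2.} Let $U=\Psi_\alpha(Z^{-1}(z))$. For a locally Lipschitz function $\Lambda$ with $\Lambda(0)=0$,
$$\int_\Omega\Lambda(U)\,dx=\int_0^1(\Lambda\circ\Psi_\alpha)'(\zeta)\,V_Z(\zeta)\,d\zeta .$$
By Lemma \ref{ker}(c), the maps
$$\Xi=P(U)+\mu,\qquad\widehat\Gamma=\int_\Omega\Big(\frac12UH_\mu(U)-\int_0^UH\Big)dx+\frac12|\mu|^2$$
are therefore analytic in $(Z,\mu,\alpha)$.

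\emph{Step 3.} At a point of $\mathcal N$ we have $U=G[H_\mu(U)]$. Near the base point, $U$ is close to $u_{\xi_1}$ in $L^2$, because the profiles are close in $C^1$ and $z\in L^2$. By the equation it is also close in $X$. So $U$ is a radial critical point of $J_\Xi$ in $\mathcal U$, and $U=u_\Xi$. It follows that $\Xi\in L$ and $\Gamma(\Xi)=\widehat\Gamma$. Moreover, $\xi=\Xi$ determines the point of $\mathcal N$, through
$$\alpha=a(\xi)-a(\xi_1),\qquad\mu=\mu(\xi),\qquad Z=\Theta_\xi^{-1}\circ\Psi_\alpha .$$
Conversely, for $\xi\in L$ near $\xi_1$ these formulas define a zero of $\mathcal F$. By Lemma \ref{red}(b), it tends to the base point as $\xi\to\xi_1$.
\end{proof}

\begin{lemma}\label{leaf}
With $\xi_1$ and $L$ as in Lemma \ref{an}, there are $\gamma\in(0,\frac12]$ and $C$ such that
$$|\Gamma(\xi)-\Gamma(\xi_1)|^{1-\gamma}\le C|\nabla\Gamma(\xi)|\quad\text{for $\xi\in L$ near }\xi_1 .$$
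\end{lemma}

\begin{proof}
We may assume $\nabla\Gamma(\xi_1)=0$. We use the following theorem of Bolte, Daniilidis and Lewis \cite[Theorem 3.1]{BDL}. Let $h:\R^d\to\R\cup\{+\infty\}$ be subanalytic, with closed domain on which it is continuous, and let $0$ be a subgradient at $\xi_1$. Then, for some $\gamma>0$ and $C$, we have $|h(\xi)-h(\xi_1)|^{1-\gamma}\le C|\xi^*|$ for all $\xi$ near $\xi_1$ and all subgradients $\xi^*$ at $\xi$.

Let $A$ be the image under $\Xi$ of the intersection of $\mathcal N$ with a small closed ball. Put $h=\Gamma$ on $A$ and $h=+\infty$ elsewhere. The graph of $h$ is the image of a compact semianalytic set under $(\Xi,\widehat\Gamma)$, so it is subanalytic. At each $\xi\in A$, the vector $\nabla\Gamma(\xi)$ is a Fr\'echet subgradient of $h$. Since $A$ is a neighborhood of $\xi_1$ in $L$, the lemma follows.
\end{proof}

\begin{lemma}\label{open}
Either $a$ is constant on $D$, or it is constant on no nonempty open subset of $D$.
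\end{lemma}

\begin{proof}
Suppose that a level set $L\ne D$ has an interior point $\xi_*$. On a segment from $\xi_*$ to a point of $D\setminus L$, let $\xi_1$ be the last point with $[\xi_*,\xi_1]\subset L$. Apply Lemma \ref{an} at $\xi_1$, and let $\mathcal N'$ be the analytic set of points of $\mathcal N$ that $\Xi$ sends to the line through this segment. The origin is not isolated in $\mathcal N'$. By the curve selection lemma, there is a nonconstant analytic arc $y(t)$ with $y(0)=0$ that lies in $\mathcal N'$ for small $t\ge0$. By analyticity it lies in $\mathcal N'$ for all small $t$.

We may take $y$ injective. To see this, reparametrize so that one coordinate equals $\pm t^n$. If $y$ is injective in no neighborhood of $0$, then $y(t_i)=y(-t_i)$ along a sequence $t_i\to0$, so $y$ is even. We then use $t^2$ as the parameter. This halves $n$, so it happens only finitely often.

Now $\Xi\circ y$ is a continuous injection of an open interval into the line, with values in $L$. Its image extends beyond $\xi_1$, a contradiction.
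\end{proof}

\subsection{Proofs of Theorems \ref{T5} and \ref{T6}}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\phi$ be a ground state of energy $E_0$, centered at the origin. Let $\psi$ be a ground state of energy $E_0$ near $\phi$. By Lemma \ref{red}(c), $\Gamma(P(\psi))=E_0$ and $a(P(\psi))=\max\psi$. By \eqref{cmp}, $\psi$ is regular as soon as an inequality
\begin{equation}\label{fin}
|\Gamma-E_0|^{1-\gamma}\le C|\nabla\Gamma|
\end{equation}
holds in a full neighborhood of $P(\psi)$.

(i) Take $\psi=\phi$ and apply Lemma \ref{leaf} with $\xi_1=\xi_0$ and $L=D$.

(ii) Since $X$ is separable, it is enough to treat the nonregular $\psi$ in a neighborhood of $\phi$. If $a$ is constant, they all have the same height. Otherwise fix a smaller concentric open ball $D'\Subset D$, and for $j\ge2$ set
$$O_j=\big\{\xi\in D'\mid|\Gamma-E_0|<1/j,\ \ |\Gamma-E_0|^{1-1/j}>j|\nabla\Gamma|\big\}.$$
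These sets are open and decreasing in $j$. Let $I_j$ be the interior of $a(O_j)$.

Each point of a level set $L$ of $a$ has a neighborhood in $L$ that misses some $O_j$. This is clear if $\Gamma\ne E_0$ at the point, and otherwise it is Lemma \ref{leaf}. By compactness, $L\cap\overline{D'}$ misses some $O_j$. Hence $\bigcap_jI_j=\emptyset$.

By Lemma \ref{open}, $a$ maps every ball onto a nondegenerate interval, so $a(\overline{O_j})\subset\overline{I_j}$. If $\psi$ is nonregular and $P(\psi)\in D'$, then \eqref{fin} fails near $P(\psi)$, so $P(\psi)\in\overline{O_j}$ for every $j$. Consequently
$$\max\psi\in\bigcap_j\overline{I_j}\subset\bigcup_j\partial I_j .$$
Each $\partial I_j$ is closed and nowhere dense, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Steps 1 and 2 are Simon's argument \cite{S}, with the forcing handled as in \cite{CJ}.

\emph{Step 1.} Let $\beta(t)=Ct^{-1-\delta}\ge\|e(t)\|_2$. We have
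$$\frac d{dt}E(v)\le-\frac12\|E'(v)\|_2^2+\frac12\beta^2 .$$
So $E(v(t))$ has a limit $E_0$, and $\|E'(v)\|_2$ and $\|v_t\|_2$ are square integrable in time. Hence $\omega(v)$ is a compact connected set of critical points of energy $E_0$. The function
$$W(t)=E(v(t))-E_0+\int_t^\infty\beta^2$$
tends to $0$ and satisfies $W'\le-\frac14(\|E'(v)\|_2+\beta)^2$. In particular $W>0$.

\emph{Step 2.} Suppose that some $\phi\in\omega(v)$ is regular. By precompactness, \eqref{LS} holds for $v(t)$ whenever $\|v(t)-\phi\|_2<\ep$, for some $\ep>0$. Decrease $\gamma$ so that $(1+2\delta)(1-\gamma)\ge1+\delta$. At such times $W^{1-\gamma}\le C(\|E'(v)\|_2+\beta)$, and therefore
$$\|v_t\|_2\le\|E'(v)\|_2+\beta\le-C(W^\gamma)' .$$
Since $W^\gamma$ decreases at all times, the part of the orbit inside this $L^2$ ball has finite length. If $v$ did not converge to $\phi$, it would cross a fixed annulus in the ball infinitely often. So $v(t)\to\phi$ in $L^2$, and by precompactness uniformly.

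\emph{Step 3.} The maxima of the elements of $\omega(v)$ form an interval. If it is not a single point, it is not meager, and by Theorem \ref{T5}(ii) $\omega(v)$ contains a regular ground state. By Step 2, $\omega(v)$ is then a singleton, a contradiction. So $a_\infty$ exists.

If $a_\infty>0$, each $\phi\in\omega(v)$ is a ground state, and $f(a_\infty)=\fl\phi>0$ at its maximum point. If $f$ is also analytic at $a_\infty$, then Theorem \ref{T5}(i) and Step 2 give convergence.
\end{proof}

\section{Convergence of solutions in bounded domains}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $A$ be the Dirichlet fractional Laplacian in $L^2(B_1(0))$. The function $u_t+Au$ is bounded. By the smoothing of $e^{-tA}$, the orbit for $t\ge1$ is bounded in the domain of $A^{3/4}$, hence precompact in $X$. Maximal $L^2$ regularity gives $u\in H^1_{loc}([1,\infty);L^2)$.

For each $\ep>0$ we have $u(t)=e^{-\ep A}u(t-\ep)+O(\ep)$ in $L^\infty$, and $e^{-\ep A}$ is compact from $L^\infty$ to $C_0$. So the orbit is also precompact in $C_0$. Theorem \ref{T6} now applies with $v=u$ and $e=p(t,u)$.
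\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We may assume that $f$ is bounded and globally Lipschitz. Let $E(v)=\int\frac12|\nabla v|^2-F(v)$ on $H_0^1(\mathcal O)$. By Steps 1 and 2 above, it is enough to prove \eqref{LS} at the steady state $\phi$.

\emph{Step 1.} As in \eqref{ehr}, choose polynomials $\pi=(\pi_1,\dots,\pi_d)$ such that, with $P(v)=\int\pi v$, the functional $J_\xi=E+\frac12|P-\xi|^2$ is uniformly convex on $H^1_0$. Its unique critical point solves
$$-\Delta u_\xi=f(u_\xi)+\mu\cdot\pi,\qquad\mu=\xi-P(u_\xi).$$
For $\Gamma(\xi)=J_\xi(u_\xi)$ we again have $\nabla\Gamma=\mu$, and \eqref{cmp} follows directly from convexity. Near $\xi_0=P(\phi)$, the functions $u_\xi$ are bounded in $C^{2,3/4}(\overline{\mathcal O})$.

\emph{Step 2.} Take a smooth function $0\le\chi\le1$ that equals $1$ near the critical set of $\phi$, such that $f$ is analytic at each point of $\phi(\operatorname{supp}\chi)$. Take a smooth vector field $V$ so close to $\nabla\phi$ that $b=\chi+(1-\chi)V\cdot\nabla\phi>0$ on $\overline{\mathcal O}$. For small $w\in C^{2,1/2}$ vanishing on $\partial\mathcal O$, the map $\Phi=\mathrm{id}-(1-\chi)wV$ is a diffeomorphism of $\overline{\mathcal O}$. Put $U=(\phi+\chi w)\circ\Phi^{-1}$.

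Each $u_\xi$ with $\xi$ near $\xi_0$ has this form. Indeed, after extending $u_\xi$ across the boundary, the scalar equation
$$\phi(x)+\chi w-u_\xi\big(x-(1-\chi)wV\big)=0$$
has $w$-derivative close to $b(x)$, so it has a unique small solution $w(x)$. This solution vanishes on $\partial\mathcal O$ and is bounded in $C^{2,3/4}$. As $\xi\to\xi_0$ it tends to $0$ uniformly, hence in $C^{2,1/2}$.

\emph{Step 3.} The map
$$(w,\mu)\mapsto(\Delta U)\circ\Phi+f(\phi+\chi w)+\mu\cdot\pi(\Phi)\in C^{1/2}(\overline{\mathcal O})$$
is analytic, since the first term is rational in $w$, $Dw$ and $D^2w$. Its linearization in $w$ has principal part $b\Delta$, so it is Fredholm. After the change of variables $\Phi$, the quantities $\Xi=P(U)+\mu$ and $\widehat\Gamma=E(U)+\frac12|\mu|^2$ are analytic as well. At each zero of the map, $U=u_\Xi$ by convexity. So the conclusions of Lemma \ref{an} hold with $L$ a full neighborhood of $\xi_0$. The proof of Lemma \ref{leaf}, together with \eqref{cmp}, gives \eqref{LS}.
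\end{proof}

\section{Convergence of solutions in $\R^N$}

Under \eqref{decay} the energy of $u$ may be infinite at all times. We first remove the part of $u$ that comes from the tail of the datum.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1.} Choose $r_0$, $T$ and $R$ such that, for $t\ge T$, the difference quotients of $f+p(t,\cdot)$ on $[0,r_0]$ are at most $-m/2$, and $u\le r_0$ outside $B_R$. Let $\underline u$ solve \eqref{main} for $t\ge T$ with $\underline u(T)=\min\{u(T),r_0\}$. By comparison,
$$0\le\underline u\le u,\qquad\underline u\le r_0e^{-m(t-T)/2}.$$
The function $v=u-\underline u\ge0$ is supported in $\overline{B_R}$ at time $T$, and
$$v_t+\fl v+\tfrac m2v\le C\mathbf 1_{B_R}.$$
Hence $v\le\bar v:=C'(\fl+\frac m2)^{-1}\mathbf 1_{B_R}$ for large $C'$, and $\bar v\in L^1\cap L^\infty$.

\emph{Step 2.} We have $v_t+\fl v=f(v)+e$, where
$$e=f(v+\underline u)-f(\underline u)-f(v)+p(t,u)-p(t,\underline u).$$
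Since $f(0)=0$,
$$|e|\le C\min\{v,\underline u\}+Ct^{-1-\delta}v\le C(\bar v\,\underline u)^{1/2}+Ct^{-1-\delta}\bar v .$$
Thus $\|e\|_2\le Ct^{-1-\delta}$.

\emph{Step 3.} Both $v$ and $f(v)+e$ are bounded in $L^2$. So for $t\ge T+1$, $v$ is bounded in $H^{3s/2}$ and belongs to $H^1_{loc}$ in time with values in $L^2$. Together with $0\le v\le\bar v$, this gives precompactness in $X$. Duhamel's formula gives equicontinuity in $x$, as in Section 3, and with \eqref{decay} this gives precompactness in $C_0$. Theorem \ref{T6} applies to $v$, and $u-v\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We combine the reflection argument of Jones \cite{J} with an energy alternative, as in \cite{MZ} for the local equation. Let the datum be supported in $B_R$. The maximum principle for antisymmetric functions \cite{CWNH,JW1} gives
\begin{equation}\label{jones}
u(x,t)\le u(y,t)\quad\text{if the bisector of $x$ and $y$ separates $x$ from }B_R.
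\end{equation}
This applies in particular when $|x|\ge|y|+2R$. For $t>0$ the energy $E(u(t))$ is finite and nonincreasing.

\emph{Case 1: $E(u(t))\to-\infty$.} Then $\int F(u)\to\infty$. Let $r_1=\inf\{r>0\mid F(r)>0\}$. We have $r_1>0$, $F(r_1)=0$ and $f(r_1)\ge0$, so $f(r_1)>0$ by hypothesis. The measure of $\{u(\cdot,t)>r_1\}$ tends to infinity. By \eqref{jones}, this set contains balls about the origin whose radii tend to infinity.

Every locally uniform limit of time translates of $u$ is therefore a bounded entire solution that is at least $r_1$. Compare it with the solutions of $\dot r=f(r)$ that start from $r_1$ at times tending to $-\infty$. It follows that $f$ has a first zero $r_*>r_1$ and that the limit is at least $r_*$. Clearly $F(r_*)>0$.

\emph{Case 2: $E(u(t))$ is bounded below.} Then $\int_1^\infty\|u_t\|_2^2\,dt<\infty$. Suppose that \eqref{decay} fails. Since $u$ decays uniformly on bounded time intervals, there are $|x_n|\to\infty$ and $t_n\to\infty$ with $u(x_n,t_n)=r_0$, where $r_0>0$ is so small that $f<0$ on $(0,r_0]$. Along a subsequence, $x_n/|x_n|\to\nu$ and $u(x+x_n,t+t_n)$ converges locally uniformly to a steady state.

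By \eqref{jones}, this steady state is a nonincreasing function $U$ of $x\cdot\nu$. Its limits at $\pm\infty$ are zeros of $f$, so $U(+\infty)=0$ and $U(-\infty)=r_2>0$. For every $h$,
$$\int_\R U'(\tau)\big(2U(\tau)-U(\tau+h)-U(\tau-h)\big)\,d\tau=0,$$
because the last two terms together give the integral of $-(U(\tau)U(\tau+h))'$. Integrating against $|h|^{-1-2s}$ yields $\int U'f(U)=0$, the identity of Cabr\'e and Sire \cite{CS}. Thus $F(r_2)=0=f(r_2)$, contrary to the hypothesis.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ker}]
Let $\tau(\theta)$ be the value of $|x|^2$ on $\{z=\theta\}$. It equals $1-\theta^{1/s}$ in the ball and $\theta^{-2/(N+2s)}-1$ in $\R^N$. Write $\tau=r^2=\tau(\theta)$ and $\sigma=\rho^2=\tau(\zeta)$.

Call a nonnegative quantity \emph{stable} if replacing $(\theta,\zeta)$ by $(Z(\theta),Z(\zeta))$ multiplies it by a complex factor $1+O(\ep_0)$, uniformly for $Z\in\mathcal B$. Stability is preserved by products, real powers and combinations with nonnegative coefficients. Since $-\tau'$ is a multiple of a power of $\theta$, we have $(\tau\circ Z)'=(1+O(\ep_0))\tau'$. By integration, $\tau$, $\sigma$ and $|\tau-\sigma|$ are stable; here the absolute value is continued with a fixed sign. In the ball, $1-\tau$ and $1-\sigma$ are stable too. Part (c) follows, because the volume is $|B_1|\sigma^{N/2}$, which is integrable in $\zeta$.

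\emph{The ball.} By Boggio's formula \cite{B}, the Green function of $\{|x|^2<t\}$ is
$$G_t(x,y)=c|x-y|^{2s-N}\int_0^{\frac{(t-|x|^2)(t-|y|^2)}{t|x-y|^2}}\lambda^{s-1}(1+\lambda)^{-N/2}\,d\lambda .$$
With $q=|x||y|/t$, differentiation gives
$$\partial_tG_t=c\,t^{1-s-N/2}(t-|x|^2)^{s-1}(t-|y|^2)^{s-1}\frac{1-q^2}{(1-2x\cdot y/t+q^2)^{N/2}} .$$
The last factor is a Poisson kernel, with spherical mean $1$. Integrating in $t$ and $y$, we find
$$G[\mathbf 1_{\{|y|^2<\sigma\}}]=c\int_\tau^1(t-\tau)^{s-1}B\big(\min\{1,\sigma/t\}\big)\,dt,$$
where $B(\sigma)=\int_0^\sigma(1-\lambda)^{s-1}\lambda^{N/2-1}d\lambda$. For $\sigma=1$ this is a multiple of $z$. Integrating by parts and differentiating with respect to $\theta=(1-\tau)^s$ gives
$$k=c\Big[B(\sigma)+(1-\tau)^{1-s}\sigma^{N/2}\int_{t_+}^1(t-\tau)^{s-1}(t-\sigma)^{s-1}t^{-N/2-s}\,dt\Big],$$
where $t_+=\max\{\tau,\sigma\}$.

Let $t_-=\min\{\tau,\sigma\}$. Since $\sigma\le t$ and $t^{-s}\le(t-t_-)^{-s}$, the second term is at most
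$$(1-\tau)^{1-s}\int_{t_+}^\infty\frac{(t-t_+)^{s-1}}{t-t_-}\,dt=C\Big(\frac{1-\tau}{|\tau-\sigma|}\Big)^{1-s}\le C|\theta-\zeta|^{s-1}.$$
In the last step we used $|\theta^{1/s}-\zeta^{1/s}|\ge\theta^{1/s-1}|\theta-\zeta|$. This proves (a).

For (b), parametrize both integrals in $k$ affinely over $[0,1]$. Each factor becomes a power of a nonnegative combination of $\tau$, $\sigma$, $1-\tau$, $1-\sigma$ and $|\tau-\sigma|$, so it is stable. This defines $k_Z$ and gives holomorphy and $|k_Z|\le Ck$. Continuity for $\theta\ne\zeta$ follows by dominated convergence. At $\theta=0$ the second term tends to zero.

\emph{The whole space.} In dimension $n$, the kernel of $(\fl+m)^{-1}$ is $K_n(|x|^2)$, where by subordination
$$K_n(y)=\int_0^\infty(4\pi t)^{-n/2}e^{-y/4t}\,\nu(t)\,dt,$$
$$\nu(t)=\frac{\sin\pi s}\pi\int_0^\infty\frac{e^{-t\lambda}\lambda^s\,d\lambda}{\lambda^{2s}+2m\lambda^s\cos\pi s+m^2}.$$
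The density $\nu$ is positive. It is asymptotic to a multiple of $t^{s-1}$ at $0$ and of $t^{-1-s}$ at infinity. In particular $K_N(|x|^2)\ge c(1+|x|)^{-N-2s}$, for any $m>0$.

Now take $n=N+2$, $K=K_n$ and $\beta=n/2+s$. Then $K(y)$ is comparable to $\min\{y^{s-n/2},y^{-\beta}\}$ for $y>0$. Moreover, $K$ is holomorphic for $\operatorname{Re}y>0$, with $|K(y)|\le K(\operatorname{Re}y)$. By dominated convergence, $y^\beta K(y)$ has a limit as $y\to\infty$ in the sector $|\arg y|\le\pi/4$.

The measure $-\partial_1\mathbf 1_{B_\rho}$ is $x_1/\rho$ times surface measure on $\partial B_\rho$, and $-z'(r)/r=c(1+r^2)^{-\beta}$. So \eqref{boch} gives
$$k=c\,(1+r^2)^\beta\rho^N\int_{S^{n-1}}K\big((r-\rho)^2+2r\rho(1-\omega_1)\big)\,d\omega .$$
The quantities $r$, $\rho$ and $|r-\rho|=|\tau-\sigma|/(r+\rho)$ are stable, and hence so is the argument of $K$. Since $K(y/2)\le CK(y)$, this defines $k_Z$ with $|k_Z|\le Ck$. As $\theta\to0$, $k_Z$ tends to $c\,\tau(Z(\zeta))^{N/2}$ uniformly in $Z$, and we take this as its value at $\theta=0$. This proves (b).

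For (a), we have $\int_0^1k\,d\theta=G[\mathbf 1_{B_\rho}](0)\le1/m$. Also, for $x\in\R^n$ with $|x|=r$,
$$\int_0^1k\,d\zeta=c\,(1+r^2)^\beta\int_{\R^n}K(|x-y|^2)(1+|y|^2)^{-\beta}\,dy\le C,$$
because both factors of the convolution are integrable and $O(|\cdot|^{-2\beta})$.

Finally, let $\zeta>\eta$, so that $\rho\le R$ for some $R=R(\eta)\ge1$. If $r\ge2R$, then $k\le C$. If $r\le2R$, we use $K(|x-y|^2)\le C(r+\rho)^s|x-y|^{s-n}$ for $|y|=\rho$, together with
$$\int_{S^{n-1}}|x-\rho\omega|^{s-n}\,d\omega\le C(r+\rho)^{1-n}|r-\rho|^{s-1}.$$
These give $k\le C|r^2-\rho^2|^{s-1}\le C|\theta-\zeta|^{s-1}$. Since $H(0)=0$, here $c_0=0$.
\end{proof}

\end{document}
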